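\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cW{\mathcal{W}}
\newcommand\Wmin{\mathcal{W}_{\min}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PA{\widehat{A}}
\newcommand\df[1]{\textbf{#1}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\pt{pt}
\DeclareMathOperator\colim{colim}

\begin{document}

\title{Test model structures are not left determined}
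\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Grothendieck topos has a minimal, or left determined, model
structure with the monomorphisms as cofibrations. We show that there is
no test category for which this model structure presents homotopy types.
More generally, it violates the law of excluded middle in every
nondegenerate topos whose double covers are homotopy invariant. We also
find all basic localizers for which some test category does have a left
determined test model structure. There are exactly three, and each of
them inverts all bijections on connected components.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A Grothendieck topos has a homotopy theory that involves no choices. One
takes the monomorphisms as cofibrations, the subobject classifier as
interval, and only those weak equivalences that the axioms force. Many
toposes also serve as models for homotopy types, and it is natural to ask
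whether the two homotopy theories can ever agree.

This minimal model structure was constructed by Cisinski~\cite{Cis02}. It
is left determined in the sense of Rosick\'y and Tholen~\cite{RT03}; see
Olschok~\cite{Ols} for the comparison, and Henry~\cite{Hen} for a much
more general existence theorem. Rosick\'y and Tholen observed that the
usual model structure on simplicial sets is not left determined, and they
proposed symmetric simplicial sets as a left determined model for
homotopy types. The cofibrations generated by the boundary inclusions of
that category are, however, only some of the monomorphisms; compare
\cite{RT08} and \cite[Section~8.3]{Cis06}. This leaves open whether a
better site exists. The natural candidates are Grothendieck's test
categories~\cite{Gro,Mal,Cis06}, whose presheaves model homotopy types
through their categories of elements.

The negative results known to us treat one site at a time. The closest
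ones concern the model structures that come from cubical type theory.
Several of these fail to present homotopy types because of quotients of
cubes by automorphisms; see the account of the arguments of Coquand,
Sattler and others in \cite[Sections~1.4 and~1.5]{ACCRS}. We take from
there the idea of testing a model structure on a quotient by a symmetry.
A general site has no symmetries, so we use one that is present in every
topos: negation on the object of $\neg\neg$-closed truth values.

We prove that no test category works. The results are of three kinds:
\begin{itemize}
\item
for arbitrary toposes. If double covers are homotopy invariant in a
nondegenerate topos, then its minimal homotopy theory violates excluded
middle (Theorem~\ref{thm:topos}). Hence the minimal model structure for a
test category is not Quillen equivalent to simplicial sets by any chain of
functors.

\item
for arbitrary basic localizers. A test category whose test model
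structure is left determined exists exactly when the basic localizer
inverts all bijections on connected components
(Theorem~\ref{thm:basic}). This excludes $n$-types for $n\geq1$, as well
as the localizations at ordinary homology.

\item
for sites with finite hom-sets. Here the minimal model structure never
presents homotopy types, or $n$-types with $n\geq1$, whether or not the
site is a test category (Theorem~\ref{thm:finite}).
\end{itemize}
The question for test categories is thereby settled. For toposes outside
these classes we do not rule out an abstract equivalence with homotopy
types; see Remark~\ref{rem:open}.

Section~2 collects the facts that we need about localizers and about
functors that invert them. Section~3 singles out the double covers that
can be built from trivial ones and uses them to prove the first result.
Section~4 treats presheaves, where the main step is to lift double covers
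of a cylinder to infinite cyclic covers. Section~5 gives examples, which
show in particular that the bounds are sharp.

We compose maps from right to left. The category of presheaves on a small
category $A$ is $\PA$, and an object of $A$ is identified with the
presheaf it represents.

\section{Localizers and invariants}

\noindent
Throughout, $\cE$ is a Grothendieck topos with subobject classifier
$\Omega$. It is \df{nondegenerate} if $0\not\cong1$, and \df{two-valued} if
$1$ has exactly two subobjects. A \df{point} of $Y$ is a map $1\to Y$, and
$\pt(Y)$ is the set of points. For a subobject $U\subseteq Y$ we write
$\neg U$ for the largest subobject disjoint from $U$, and we call $U$
\df{dense} if $\neg U=0$. We begin with some standard facts about double
negation, for which see \cite[Chapters~V and~VI]{MM}.

\begin{observation}
\label{obs:J}
Let $J\subseteq\Omega$ be the object that classifies the subobjects $U$
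with $U=\neg\neg U$.
\begin{enumerate}
\item[(a)]
Dense subobjects are stable under pullback and finite intersection. A
complemented dense subobject of $Y$ equals $Y$.
\item[(b)]
$J$ is a retract of $\Omega$, hence injective, and it is an internal
Boolean algebra. Two maps into $J$ that agree on a dense subobject are
equal.
\item[(c)]
The points $\bot$ and $\top$ form a subobject $2=1+1$ of $J$. It is dense,
because $\neg\neg(p\vee\neg p)$ holds internally.
\item[(d)]
Negation is an involution of $J$ whose equalizer with the identity is $0$.
So it defines a free action of $\ZZ/2$.
\end{enumerate}
\end{observation}

\begin{definition}
A \df{trivial fibration} is a map with the right lifting property against
all monomorphisms. A \df{localizer} on $\cE$ is a class $\cW$ of maps
which has the two-out-of-three property and contains the trivial
fibrations, and whose monomorphisms are closed under pushout and
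transfinite composition. The smallest localizer is denoted by $\Wmin$.
\end{definition}

\begin{theorem}[Cisinski]
\label{thm:cisinski}
The smallest localizer containing a given set of maps is the class of weak
equivalences of a cofibrantly generated model structure on $\cE$ whose
cofibrations are the monomorphisms.
\end{theorem}

\begin{proof}
See \cite[Th\'eor\`eme~3.9]{Cis02}, or \cite[Section~4]{Ols}.
\end{proof}

\begin{notation}
\label{not:H}
The model structure with weak equivalences $\Wmin$ is the \df{minimal} one.
We write $\gamma\colon\cE\to\cH(\cE)$ for the $\infty$-categorical
localization at $\Wmin$. As for any combinatorial model category,
$\cH(\cE)$ is presentable, its diagrams indexed by small categories can be
lifted to $\cE$, and its limits and colimits are computed by homotopy
limits and colimits \cite[Section~1.3.4]{HA}. Every object of $\cE$ is
cofibrant. Therefore $\gamma$ preserves coproducts and pushouts along
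monomorphisms, as well as the terminal object and the colimits of
projectively cofibrant diagrams.
\end{notation}

We will get at $\cH(\cE)$ through the functors that its objects represent.
Sets are regarded as discrete groupoids, and limits of groupoids are
homotopy limits.

\begin{definition}
\label{def:invariant}
An \df{invariant} is a pseudofunctor $F$ from $\cE^{\mathrm{op}}$ to
essentially small groupoids such that
\begin{enumerate}
\item[(1)]
$F$ takes coproducts, pushouts along monomorphisms and unions of
well-ordered chains of subobjects to limits;
\item[(2)]
the projection induces an equivalence $F(Y)\to F(J\times Y)$ for all $Y$.
\end{enumerate}
A \df{subinvariant} of $F$ is an invariant given by full subgroupoids
$F'(Y)\subseteq F(Y)$ that are closed under isomorphism and restriction.
An object $Z$ is \df{rigid} if every map $J\times Y\to Z$ factors through
the projection to $Y$, that is, if $\Hom(-,Z)$ is an invariant.
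\end{definition}

Subobjects of rigid objects are rigid. In particular all subobjects of $1$
are rigid.

\begin{lemma}
\label{lem:represent}
\leavevmode
\begin{enumerate}
\item[(a)]
An invariant $F$ sends the maps in $\Wmin$ to equivalences, and
$F\simeq\Map(\gamma(-),Q_F)$ for an object $Q_F$ of $\cH(\cE)$. A
subinvariant $F'$ gives a monomorphism $Q_{F'}\to Q_F$.
\item[(b)]
If $Z$ is rigid, then $\Hom(Y,Z)\to\Map(\gamma Y,\gamma Z)$ is an
equivalence for all $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The class of maps inverted by $F$ has the two-out-of-three property.
By (1), its monomorphisms are closed under pushout and transfinite
composition. A trivial fibration $r\colon X\to Y$ has a section $s$, and
lifting against $2\times X\to J\times X$ gives a map $J\times X\to X$ whose
two ends are the identity and $sr$. By (2), the two end inclusions induce
isomorphic functors $F(J\times X)\to F(X)$. So $F(sr)$ is isomorphic to the
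identity and $F(r)$ is an equivalence. The class is thus a localizer and
contains $\Wmin$.

The induced functor on $\cH(\cE)^{\mathrm{op}}$ preserves products and
pullbacks, by (1) and Notation~\ref{not:H}. It therefore preserves all
small limits and is representable \cite[Proposition~5.5.2.2]{HTT}. For a
subinvariant, $\Map(-,Q_{F'})\to\Map(-,Q_F)$ is everywhere an inclusion of
components, which gives the last claim.

(b) By (a), $\Hom(-,Z)$ inverts all weak equivalences. So $Z$ is fibrant,
and for a cosimplicial resolution $Y^\bullet$ of $Y$ the simplicial set
$\Hom(Y^\bullet,Z)$ is constant with value $\Hom(Y,Z)$.
\end{proof}

\begin{definition}
A \df{double cover} of $Y$ is a $\ZZ/2$-torsor $T\to Y$ in $\cE$. We write
$D(Y)$ for the groupoid of double covers. We say that double covers are
\df{homotopy invariant} in $\cE$ if $D$ is an invariant.
\end{definition}

\begin{remark}
\label{rem:D}
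The pseudofunctor $D$ always satisfies condition (1). For coproducts and
unions this is descent along a covering, and for pushouts along
monomorphisms it holds because toposes are adhesive \cite{LS}. Hence double
covers are homotopy invariant as soon as $D$ inverts the maps of some
localizer. In that case $2$ is rigid, since $\Hom(Y,2)$ is the automorphism
group of the trivial double cover of $Y$.
\end{remark}

\begin{lemma}
\label{lem:presheafD}
Suppose that for each object $a$ of a small category $A$ the presheaf
$J\times a$ is connected and all its double covers are trivial. Then double
covers are homotopy invariant in $\PA$.
\end{lemma}

\begin{proof}
For a double cover $T$ of $J\times Y$, let $T'(a)$ be the set of pairs
consisting of a map $y\colon a\to Y$ and a lift of $J\times y$ to $T$. By
assumption $T'$ is a double cover of $Y$. Evaluation gives a map
$J\times T'\to T$ of double covers. If $T=J\times T''$, there is also an
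evident map $T''\to T'$. Since maps of torsors are invertible,
$T\mapsto T'$ is inverse to $D(Y)\to D(J\times Y)$.
\end{proof}

\begin{remark}
\label{rem:test}
Let $A/Y$ be the category of elements of a presheaf $Y$, and let $N$ denote
the nerve. The components of $Y$ are those of $N(A/Y)$, and for an abelian
group $M$ the $M$-torsors on $Y$ are classified by $H^1(N(A/Y);M)$. By
Grothendieck's criterion \cite[Section~1.5]{Mal}, $A$ is a \df{local test
category} if and only if all $N(A/(\Omega\times a))$ are weakly
contractible. It is a \df{test category} if $NA$ is weakly contractible as
well. Since $J\times a$ is a retract of $\Omega\times a$,
Lemma~\ref{lem:presheafD} applies to every local test category.
\end{remark}

\section{Tame double covers}

\noindent
The operations that generate $\Wmin$ are unions and pushouts along
monomorphisms. They do not include quotients by free actions. We therefore
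look for a property of double covers that holds for the trivial ones and
survives the former operations. The resulting distinction is analogous to
the one between Nisnevich and \'etale torsors in \cite{MV}, but it can be
expressed in terms of subobjects alone.

\begin{definition}
Let $T$ be an object with an involution $\tau$. A subobject $C\subseteq T$
is \df{saturated} if
$$
S\cap\tau S\subseteq C\quad\Longrightarrow\quad S\subseteq C
$$
for all subobjects $S\subseteq T$. We call $T$ \df{tame} if its only
saturated subobject is $T$ itself. A double cover is tame if its total
object is tame for the deck transformation.
\end{definition}

\begin{lemma}
\label{lem:tame}
In the following statements all maps and inclusions are equivariant.
\begin{enumerate}
\item[(a)] Trivial double covers are tame.
\item[(b)] If $T$ is tame and there is a map $f\colon T'\to T$, then $T'$ is tame.
\item[(c)] A union of tame subobjects is tame.
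\item[(d)] If $T_0\to T_2$ is a monomorphism and $T_1$ and $T_2$ are tame,
then every pushout $T=T_1+_{T_0}T_2$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each sheet $S$ satisfies $S\cap\tau S=0$, so it lies in every saturated
subobject.

(b) Let $C'\subseteq T'$ be saturated, and let $C\subseteq T$ be the
largest subobject with $f^*C\subseteq C'$. If $S\cap\tau S\subseteq C$,
then $f^*S\cap\tau f^*S\subseteq C'$. Hence $f^*S\subseteq C'$ and
$S\subseteq C$. So $C$ is saturated, which gives $C=T$ and $C'=T'$.

(c) A saturated subobject of the union meets each member in a saturated
subobject, and so contains that member.

(d) Let $C\subseteq T$ be saturated. The map $T_1\to T$ is a monomorphism,
and $T_1\subseteq C$ as in (c). Write $g\colon T_2\to T$ for the other map.
Since $\Hom(-,\Omega)$ turns the pushout into a pullback, $g^*$ is an
isomorphism from the lattice of subobjects of $T$ containing $T_1$ to the
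lattice of subobjects of $T_2$ containing $T_0$. It commutes with $\tau$.

Suppose that $S\subseteq T_2$ satisfies $S\cap\tau S\subseteq g^*C$. Write
$S\cup T_0=g^*\bar S$ with $T_1\subseteq\bar S$. Then
$$
g^*(\bar S\cap\tau\bar S)=(S\cap\tau S)\cup T_0\subseteq g^*C ,
$$
so $\bar S\cap\tau\bar S\subseteq C$. It follows that $\bar S\subseteq C$
and $S\subseteq g^*C$. Thus $g^*C$ is saturated, whence $g^*C=T_2$ and
$C=T$.
\end{proof}

\begin{corollary}
\label{cor:tame}
If double covers are homotopy invariant, then the tame ones form a
subinvariant $D^t$ of $D$.
\end{corollary}

\begin{proof}
They are stable under restriction by (b). Condition (1) follows from (c)
and (d), because colimits are stable under pullback. For condition (2),
note that there are equivariant maps in both directions between $T$ and
$J\times T$, where the action on the factor $J$ is trivial.
\end{proof}

\begin{definition}
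A presentable $\infty$-category is \df{Boolean} if each of its
monomorphisms is a pullback of the first inclusion $1\to1+1$.
\end{definition}

This is the law of excluded middle. It holds for homotopy types, for
homotopy types over a fixed base and for $n$-types with $n\geq0$, because
in all these cases a monomorphism is an inclusion of components. Here is
the first of our results.

\begin{theorem}
\label{thm:topos}
Let $\cE$ be a nondegenerate Grothendieck topos in which double covers are
homotopy invariant. Then $\cH(\cE)$ is not Boolean.
\end{theorem}

The proof plays two consequences of excluded middle against each other. On
the level of sets, it forces $J$ to have very few subobjects. On the level
of groupoids, it forces $J$ to be tame, and this needs more subobjects.
From now on $J$ carries the involution $\tau=\neg$ whenever we speak of its
tameness.

\begin{lemma}
\label{lem:subJ}
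Let $U\subseteq J$, and let $V\subseteq1$ be the largest subobject with
$J\times V\subseteq U$. Then the subobject $U\times\neg V$ of $J$ is rigid.
\end{lemma}

\begin{proof}
Let $h\colon J\times Y\to U\times\neg V$ be a map, with ends
$h_\bot,h_\top\colon Y\to J$. Let $Y'\subseteq Y$ be the equalizer of
$h_\bot$ and $\neg h_\top$, and let $V'$ be the image of $Y'\to1$. On
$J\times Y'$ we have
$$
h(p,y)=\bigl(p\leftrightarrow h_\top(y)\bigr),
$$
since both sides agree on the dense subobject $2\times Y'$. Therefore
$(p,y)\mapsto(h(p,y),y)$ is an involution of $J\times Y'$. So the
restriction of $h$ to $J\times Y'$ has the same image as the projection to
$J$, namely $J\times V'$. This gives $V'\subseteq V$. But $Y$ maps to
$\neg V$, so $V'=0$ and $Y'=0$.

Consider the dense subobject $h_\bot^*(2)\cap h_\top^*(2)$ of $Y$. It is
the union of a part on which $h_\bot=h_\top$ and a part contained in $Y'$.
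Hence $h_\bot=h_\top$ on a dense subobject, and so on all of $Y$. Now $h$
agrees with $(p,y)\mapsto h_\bot(y)$ on $2\times Y$, and therefore
everywhere.
\end{proof}

\begin{proposition}
\label{prop:simple}
Suppose that every subobject of $1$ is complemented and that every rigid
subobject of $J$ is contained in $2$.
\begin{enumerate}
\item[(a)]
Every $U$ with $2\subseteq U\subseteq J$ has the form $2\cup(J\times V)$
for some $V\subseteq1$.
\item[(b)]
If $\cE$ is nondegenerate and $2$ is rigid, then $J\neq2$ and $J$ is not
tame.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $V$ as in Lemma~\ref{lem:subJ}. Then $U$ is the union of
$U\times V=J\times V$ and of $U\times\neg V\subseteq2$.

(b) If $J=2$, then $J$ is rigid. Its identity map is then constant, so
$\bot=\top$ and $\cE$ is degenerate. It remains to see that $2$ is
saturated in $J$. Suppose $S\cap\tau S\subseteq2$. By (a), the subobject
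$U=S\cup2$ is invariant under $\tau$. Hence
$$
U=U\cap\tau U=(S\cap\tau S)\cup2=2 ,
$$
and $S\subseteq2$.
\end{proof}

\begin{lemma}
\label{lem:dense}
Suppose that $\cH(\cE)$ is Boolean and that $2$ is rigid. Let $F'$ be a
subinvariant of $F$ and let $\xi\in F(Y)$. Then there is a complemented
subobject $Y_1\subseteq Y$ such that a map $g\colon Y'\to Y$ factors
through $Y_1$ if and only if $g^*\xi\in F'(Y')$. In particular, $\xi$ lies
in $F'$ if its restriction to a dense subobject does.
\end{lemma}

\begin{proof}
The monomorphism $Q_{F'}\to Q_F$ is the pullback of
$\gamma(\top)\colon1\to\gamma2$ along some map $\chi$. By
Lemma~\ref{lem:represent}(b), the composite
$\chi\xi\colon\gamma Y\to\gamma2$ comes from a map $\varphi\colon Y\to2$,
and $g^*\xi$ lies in $F'(Y')$ exactly when $\varphi g$ is constant with
value $\top$. Put $Y_1=\varphi^*(\top)$. The last claim follows from
Observation~\ref{obs:J}(a).
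\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topos}]
Assume that $\cH(\cE)$ is Boolean. By Remark~\ref{rem:D} the object $2$ is
rigid. We apply Lemma~\ref{lem:dense} three times.
\begin{enumerate}
\item[(1)]
For $V\subseteq1$, take $F=\Hom(-,1)$ and $F'=\Hom(-,V)$, and let $\xi$ be
the identity of $1$. Then $Y_1=V$, so $V$ is complemented.
\item[(2)]
For a rigid $Z\subseteq J$, take $F=\Hom(-,Z)$ and $F'=\Hom(-,Z\cap2)$, and
let $\xi$ be the identity of $Z$. Since $Z\cap2$ is dense in $Z$, we get
$Z\subseteq2$.
\item[(3)]
Take $F=D$ and $F'=D^t$, and let $\xi$ be the double cover $J\to J/\tau$.
The subobject $2/\tau$ of $J/\tau$ is dense, because its preimage is. The
cover is trivial over this subobject. Hence $J$ is tame.
\end{enumerate}
Together these contradict Proposition~\ref{prop:simple}(b).
\end{proof}

\begin{corollary}
\label{cor:test}
Let $A$ be a nonempty local test category. No chain of Quillen equivalences
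connects the minimal model structure on $\PA$ with the usual model
structure on simplicial sets, with one of its slices, or with its
localization for $n$-types, $n\geq0$.
\end{corollary}

\begin{proof}
Combine Remark~\ref{rem:test} with Theorem~\ref{thm:topos}.
\end{proof}

\section{Presheaves}

\noindent
Theorem~\ref{thm:topos} says nothing about homotopy theories that do not
see double covers, such as the rational one. For presheaves we can close
this gap, by showing that a failure of homotopy invariance for double
covers already produces an infinite cyclic cover. This requires a supply
of points.

\begin{lemma}
\label{lem:points}
Let $\cE$ be two-valued.
\begin{enumerate}
\item[(a)]
Let $E(Y)$ be a singleton if $Y$ has no point, and empty otherwise. Then
$E$ is an invariant.
\item[(b)]
Suppose that every nonzero object has a point. Then epimorphisms are
surjective on points, and the maps $Y\to J$ correspond bijectively to the
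functions $\pt(Y)\to\{\bot,\top\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition (2) is clear. A point of a union lies in one of the members,
since the preimages of the members cover $1$. Now pull back a pushout
$Y_1+_{Y_0}Y_2$, with $Y_0\subseteq Y_2$, along a point. This gives
$1=P_1+_{P_0}P_2$ with $P_1\subseteq1$. Either $P_1=1$ and $Y_1$ has a
point, or $P_1=P_0=0$, so that $P_2=1$ and $Y_2$ has a point.

(b) The fibre of an epimorphism over a point is nonzero, which gives the
first claim. Two subobjects of $Y$ are disjoint exactly when they have no
common point. So $\neg U$ depends only on $\pt(U)$, and $\pt(\neg U)$ is
the complement of $\pt(U)$. A subobject with $U=\neg\neg U$ is therefore
determined by its points. Every $S\subseteq\pt(Y)$ occurs: take the
negation of the union of the points outside $S$.
\end{proof}

Consider the following conditions on a nonempty small category $A$:
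\begin{enumerate}
\item[(P1)] the rigid presheaves are exactly the constant ones;
\item[(P2)] every representable presheaf has a point.
\end{enumerate}
Condition (P1) implies that $\PA$ is two-valued, that each $J\times a$ is
connected, and that all hypotheses of Proposition~\ref{prop:simple} hold.
Together with (P2) it makes Lemma~\ref{lem:points}(b) available. We then
write $0$ and $1$ for the values $\bot$ and $\top$ of a map into $J$.

\begin{lemma}
\label{lem:edge}
Assume {\rm(P1)} and {\rm(P2)}.
\begin{enumerate}
\item[(a)]
There is an object $c$ of $A$ with two distinct points $p,q$ and an
endomorphism $e$ that maps $\pt(c)$ onto $\{p,q\}$.
\item[(b)]
For a presheaf $Y$, let $G(Y)$ be the graph with vertex set $\pt(Y)$ and
with an edge from $zp$ to $zq$ for each $z\colon c\to Y$. Then $G(b)$ is
connected for every object $b$ of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $J\neq2$, some map $\pi\colon c\to J$ with $c$ in $A$ takes both
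values on points. Let $I=\Hom(c,J)$ and let $K$ be the image of the
canonical map $c\to J^I$. By Lemma~\ref{lem:points}(b), the map $c\to K$ is
bijective on points, and maps into $K$ are determined by their effect on
points.

The presheaf $K$ is connected and has at least two points. So it is not
constant, and hence not rigid. There is thus a map $h\colon J\times Y\to K$
and a point $x$ of $Y$ such that $k=h(-,x)\colon J\to K$ takes two distinct
values on points. Let $e$ be a lift of $k\pi$ along the epimorphism
$c\to K$.

(b) Otherwise there is a map $\lambda\colon b\to J$ that takes both values
and is constant on each component of $G(b)$. Its image is connected and
contains $2$. By Proposition~\ref{prop:simple}(a), $\lambda$ is an
epimorphism. Choose $\mu\colon c\to J$ with $\mu p\neq\mu q$. A lift of
$\mu$ along $\lambda$ is an edge whose ends have different values under
$\lambda$, a contradiction.
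\end{proof}

\begin{proposition}
\label{prop:lift}
Assume {\rm(P1)} and {\rm(P2)}. If all $\ZZ$-torsors on the presheaves
$J\times a$ are trivial, then double covers are homotopy invariant in
$\PA$.
\end{proposition}

\begin{proof}
Fix $c,p,q,e$ as in Lemma~\ref{lem:edge}. Let $M$ be an abelian group. Call
a function $u\colon Y(c)\to M$ \df{exact} if $u(z)=t(zq)-t(zp)$ for some
function $t\colon\pt(Y)\to M$, which we call a primitive. Call $u$
\df{flat} if its pullback $k\mapsto u(yk)$ is exact for every
$y\colon b\to Y$ with $b$ in $A$.

\smallskip\noindent
(1) \textsl{A flat $u$ defines an $M$-torsor $T_u$, which is trivial if and
only if $u$ is exact.}

Let $T_u(b)$ consist of the pairs $(y,t)$, where $y\colon b\to Y$ and $t$
is a primitive of the pullback of $u$ along $y$. This is a torsor because
$G(b)$ is nonempty and connected. A primitive of $u$ gives a section.
Conversely, a section gives primitives $t_y$ with $t_{yg}(x)=t_y(gx)$.
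Taking for $g$ the constant map $c\to b$ with value $x$, we see that
$t_y(x)$ depends only on the point $yx$ of $Y$. This defines a function $t$
on $\pt(Y)$. Since the identity of $c$ is an edge of $G(c)$, we get
$u(z)=t_z(q)-t_z(p)=t(zq)-t(zp)$.

\smallskip\noindent
(2) \textsl{Every $M$-torsor $T\to Y$ has this form.}

Choose a lift $\sigma(x)$ of each point $x$ of $Y$. An edge $z$ has a
unique lift $\tilde z$ with $\tilde zp=\sigma(zp)$. Define $u(z)$ by
$\tilde zq=\sigma(zq)+u(z)$. For a lift $\tilde y$ of $y\colon b\to Y$,
write $\tilde yx=\sigma(yx)+t(x)$. Then $t$ is a primitive of the pullback
of $u$. So $u$ is flat, and $\tilde y\mapsto(y,t)$ is a map of torsors
$T\to T_u$.

\smallskip\noindent
(3) \textsl{Normalization on a cylinder.}

Let $T$ be a double cover of $J\times a$. By Lemma~\ref{lem:presheafD} it
suffices to show that $T$ is trivial. It has sections over the two ends,
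which are representable. Use these to define $\sigma$, and let $u$ be the
resulting flat function with values in $\ZZ/2$.

An edge of $J\times a$ is a pair $z=(\mu,f)$. Since $p$ and $q$ are values
of $e$, the element $u(z)$ can be read off from the lifts of
$ze=(\mu e,fe)$. Since they are the only values of $e$, the map $\mu e$ is
determined by $i=\mu p$ and $j=\mu q$. We may therefore write
$u(\mu,f)=u_{ij}(f)$. Taking $\mu$ constant shows that $u_{ii}(f)=0$. Let
$[w]\in\{0,1\}\subseteq\ZZ$ represent $w\in\ZZ/2$, and put
$$
\tilde u(\mu,f)=(j-i)\,[u_{ij}(f)]\in\ZZ .
$$
This function reduces to $u$ modulo $2$.

\smallskip\noindent
(4) \textsl{The function $\tilde u$ is flat.}

Let $(\lambda,g)\colon b\to J\times a$. We have to show that the signed sum
of $\tilde u(\lambda k,gk)$ vanishes around every cycle of $G(b)$ without
repeated vertices. This is clear for a loop. So let the cycle have vertices
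$v_1,\dots,v_n$ with $n\geq2$, indexed modulo $n$, and let the edge $k_m$
join $v_{m-1}$ and $v_m$ in either direction.

For any $\nu\colon b\to J$, the element $u(\nu k_m,gk_m)$ depends only on
the pair $(\nu v_{m-1},\nu v_m)$. It vanishes if the two entries agree.
Call it $w_m^+$ for the pair $(0,1)$ and $w_m^-$ for the pair $(1,0)$.
Given $m\neq l$, choose $\nu$ with value $1$ exactly at
$v_m,v_{m+1},\dots,v_{l-1}$. Flatness of $u$ along $(\nu,g)$ then gives
\begin{equation}
\label{eq:w}
w_m^+=w_l^-\qquad(m\neq l).
\end{equation}
The signed sum in question has a term $[w_m^+]$ for each $m$ at which
$\lambda$ rises, and a term $-[w_l^-]$ for each $l$ at which it falls.
There are as many rises as falls. By \eqref{eq:w} the terms cancel in
pairs.

\smallskip
By assumption the $\ZZ$-torsor $T_{\tilde u}$ is trivial. So $\tilde u$ is
exact, hence $u$ is exact, and $T$ is trivial.
\end{proof}

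We can now turn to Grothendieck's basic localizers. They correspond, by
means of the nerve, to the following classes of maps of simplicial sets
\cite[Section~4.2]{Cis06}, and we work only with the latter.

\begin{definition}
A localizer $\cW$ on simplicial sets is \df{basic} if it contains the class
$\cW_\infty$ of weak homotopy equivalences. A simplicial set $K$ is
\df{$\cW$-contractible} if $K\to\Delta^0$ lies in $\cW$. We write $\cW_0$
for the basic localizer of maps that are bijective on components. For a
small category $A$, we write $\cW^A$ for the class of maps $X\to Y$ in
$\PA$ for which $N(A/X)\to N(A/Y)$ lies in $\cW$.
\end{definition}

In these terms, a test category for $\cW$ is a category $A$ such that $NA$
is $\cW$-contractible and $\cW^A$ is a localizer.

\begin{lemma}
\label{lem:circle}
Let $\cW$ be a basic localizer that does not contain $\cW_0$. Then every
$\cW$-contractible $K$ is nonempty and connected, and $H^1(K;\ZZ)=0$.
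\end{lemma}

\begin{proof}
The horn inclusions and $K\to\Delta^0$ generate a basic localizer inside
$\cW$, to which Theorem~\ref{thm:cisinski} applies. So homotopy retracts of
$K$ are $\cW$-contractible. If $K$ is empty, a pushout shows that $S^0$ is
$\cW$-contractible. If $K$ has several components, then $S^0$ is a retract
of $K$. If $K$ is connected and $H^1(K;\ZZ)\neq0$, then $\pi_1K$ maps onto
$\ZZ$, and $S^1$ is a homotopy retract of $K$.

If $S^{n-1}$ is $\cW$-contractible, then $\partial\Delta^n\to\Delta^n$ lies
in $\cW$, and a pushout shows that $S^n$ is $\cW$-contractible. In each of
the three cases $\cW$ therefore contains the boundary inclusions for all
$n\geq2$. By attaching these and horns, every simplicial set $L$ can be
made weakly equivalent to $\pi_0L$. Hence $L\to\pi_0L$ lies in $\cW$ and
$\cW_0\subseteq\cW$.
\end{proof}

The next lemma is an instance of Cisinski's notion of regularity
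\cite{Cis06}. We include the short proof.

\begin{lemma}
\label{lem:regular}
Suppose that $\cW^A=\Wmin$ for a basic localizer $\cW$. Then each
$\gamma Y$ is the colimit of the objects $\gamma a$, indexed by $A/Y$. If
moreover double covers are homotopy invariant in $\PA$, then all of them
are tame.
\end{lemma}

\begin{proof}
The functor $\Phi=N(A/-)$ preserves colimits and monomorphisms. Let
$\cW'\subseteq\cW$ be the localizer generated by the horn inclusions and by
the images under $\Phi$ of a generating set of trivial cofibrations. Then
$\Phi$ is a left Quillen functor from the minimal model structure to the
model structure for $\cW'$.

Let $C=A/Y$, let $X\colon C\to\PA$ be the canonical diagram of
representables, and let $X'\to X$ be a projectively cofibrant replacement.
The diagram $\Phi X$ is $i\mapsto N(C/i)$, which is projectively cofibrant
\cite[Section~14.8]{Hir}. So $\Phi X'\to\Phi X$ is a weak equivalence of
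projectively cofibrant diagrams, and $\Phi(\colim X')\to\Phi(Y)$ lies in
$\cW'$. Hence $\colim X'\to Y$ lies in $\cW^A=\Wmin$. This is the first
claim.

By Lemma~\ref{lem:represent}, every invariant now satisfies
$F(Y)\simeq\lim F(a)$. The invariants $D^t$ and $D$ agree on
representables, where all double covers are trivial. So they agree
everywhere.
\end{proof}

\begin{theorem}
\label{thm:basic}
\leavevmode
\begin{enumerate}
\item[(a)]
For every nonempty small category $A$ one has $\cW_\infty^A\neq\Wmin$.
\item[(b)]
Let $\cW$ be a basic localizer. There is a small category $A$ with
$\cW$-contractible nerve and $\cW^A=\Wmin$ if and only if
$\cW_0\subseteq\cW$. Exactly three basic localizers have this property.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose the classes agree. Then all $N(A/(J\times a))$ are weakly
contractible, so double covers are homotopy invariant and $2$ is rigid. By
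Lemma~\ref{lem:regular}, $J$ is tame. All maps between representables lie
in $\Wmin$, so all restriction maps of a rigid presheaf are bijective. This
applies to its subobjects too, which are therefore complemented. In
particular the subobjects of $1$ are complemented, and a rigid
$Z\subseteq J$ equals its dense subobject $Z\cap2$. This contradicts
Proposition~\ref{prop:simple}(b).

(b) Suppose that such an $A$ exists and that $\cW_0\not\subseteq\cW$. By
Lemma~\ref{lem:circle}, $A$ is nonempty. The maps $a\to1$ lie in
$\cW^A=\Wmin$, so rigid presheaves are constant. The simplicial sets
$N(A/(J\times a))$ are $\cW$-contractible. By Lemma~\ref{lem:circle} again,
each $J\times a$ is connected and has only trivial $\ZZ$-torsors. In
particular constant presheaves are rigid, and (P1) holds. The invariant $E$
of Lemma~\ref{lem:points} inverts $a\to1$, which gives (P2). By
Proposition~\ref{prop:lift}, double covers are homotopy invariant. So $J$
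is tame by Lemma~\ref{lem:regular}, contrary to
Proposition~\ref{prop:simple}(b).

Conversely, let $\cW$ contain $\cW_0$ properly. It is determined by the
maps of sets that it contains, and it is closed under retracts by
Theorem~\ref{thm:cisinski}. If it contains a map from the empty set to a
nonempty one, then it contains $0\to1$, and hence all maps. Otherwise it
contains a non-bijective map of nonempty sets. Such a map has $2\to1$ or
$1\to2$ as a retract. So $\cW$ contains $1\to2$, and it consists of the
maps whose domain and codomain are both empty or both nonempty. Categories
for these two localizers and for $\cW_0$ are given in
Examples~\ref{ex:graphs} and~\ref{ex:sets}.
\end{proof}

Under a finiteness condition, no relation between $\Wmin$ and categories of
elements has to be assumed at all. The condition holds whenever $A$ has
finite hom-sets, because distinct points of $a$ give distinct constant
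endomorphisms.

\begin{theorem}
\label{thm:finite}
Let $A$ be a small category in which every representable presheaf has only
finitely many points. Then $\cH(\PA)$ is equivalent neither to the
$\infty$-category of homotopy types nor to that of $n$-types for any
$n\geq1$.
\end{theorem}

\begin{proof}
Assume that there is such an equivalence. Then $A$ is nonempty.

\smallskip\noindent
(1) \textsl{Conditions {\rm(P1)} and {\rm(P2)} hold.}

The only subobjects of $1$ in $\cH(\PA)$ are $\gamma0$ and $\gamma1$. By
Lemma~\ref{lem:represent}(b), $\PA$ is two-valued. The invariant $E$ is
represented by a subobject of $1$ without points, hence by $\gamma0$. So a
presheaf without points maps to $0$. This proves (P2).

If $2$ were not rigid, Lemma~\ref{lem:points}(b) would give a map $J\to2$
that is bijective on points. Its composite with $2\subseteq J$ would be the
identity or $\tau$. Then $2=J$ would be injective, and $1+1\simeq1$ in
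$\cH(\PA)$, which is false. So $2$ is rigid, each $J\times a$ is connected,
and constant presheaves are rigid. If $Z$ is rigid, the map to $Z$ from the
constant presheaf on $\pt(Z)$ induces an equivalence on
$\Map(1,\gamma(-))$. It is thus invertible in $\cH(\PA)$, and an
isomorphism by Lemma~\ref{lem:represent}(b). This proves (P1).

\smallskip\noindent
(2) \textsl{Every $\ZZ$-torsor $T\to Y$ is projectively cofibrant as an
object with $\ZZ$-action.}

Choose an equivariant function $h\colon\pt(T)\to\ZZ$. For $t\colon b\to T$
let $h(t)=\{h(tx)\mid x\in\pt(b)\}$. This set is finite and nonempty, and
it can only shrink when $t$ is restricted. Define subpresheaves of $T$ by
\begin{align*}
T_r&=\{t\mid\max h(t)-\min h(t)\leq r\},\\
S_r&=\{t\mid h(t)\subseteq\{0,\dots,r\}\}.
\end{align*}
Then $T_{-1}=0$ and $T=\bigcup T_r$. An element of $T_r$ outside $T_{r-1}$
has exactly one translate in $S_r$. Hence $T_{r-1}\to T_r$ is an
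equivariant pushout of the projective cofibration
$\ZZ\times(S_r\cap T_{r-1})\to\ZZ\times S_r$.

\smallskip\noindent
(3) \textsl{Every $\ZZ$-torsor $T$ on $J\times a$ is trivial.}

A section over one end gives an equivariant map
$\varphi\colon\ZZ\times a\to T$. By (2), the map that it induces on
homotopy orbits in $\cH(\PA)$ is the equivalence
$\gamma a\to\gamma(J\times a)$. These homotopy orbits are the Borel
constructions, or their $n$-truncations. As $n\geq1$, the map of Borel
constructions is an equivalence on fundamental groupoids. So the map
$\gamma\varphi$ of their infinite cyclic coverings is bijective on
components. By Lemma~\ref{lem:represent}(b), $\Hom(\varphi,2)$ is
bijective, so $\varphi$ is bijective on components as well. Thus $\ZZ$
permutes the components of $T$ freely and transitively, and $T$ is trivial.

\smallskip
By Proposition~\ref{prop:lift}, double covers are homotopy invariant. Since
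$\cH(\PA)$ is Boolean, this contradicts Theorem~\ref{thm:topos}.
\end{proof}

\begin{remark}
\label{rem:open}
We do not know whether $\cH(\cE)$ can be abstractly equivalent to homotopy
types for some other topos. By Theorem~\ref{thm:topos}, some of its weak
equivalences would fail to induce an equivalence on double covers. By
Theorem~\ref{thm:finite}, if it is a presheaf topos, then some
representable has infinitely many points.
\end{remark}

\section{Examples}

\noindent
The proof of Theorem~\ref{thm:topos} shows that excluded middle fails
either for a rigid object or for the double cover $J\to J/\tau$. The first
two examples exhibit these two obstructions. The remaining ones complete
the proof of Theorem~\ref{thm:basic}.

\begin{example}
In simplicial sets, $J$ is the nerve of the groupoid with two objects and a
unique isomorphism between them. It contains $\Delta^1$ properly. By
Lemma~\ref{lem:subJ}, $\Delta^1$ is rigid. So
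$\partial\Delta^1\to\Delta^1$ becomes a monomorphism in the minimal
homotopy theory that is not a pullback of $1\to1+1$. This is the familiar
obstruction coming from the orientation of edges. The fibrant objects of
this model structure are described by Feller~\cite{Fel}.
\end{example}

\begin{example}
Let $A$ be a skeleton of the category of nonempty finite sets, so that
$\PA$ is the category of symmetric simplicial sets. Here $J$ is represented
by the set with two elements, and there is nothing strictly between $2$ and
$J$. The first obstruction has disappeared. Each $J\times a$ is
representable, so double covers are homotopy invariant. The hypotheses of
Proposition~\ref{prop:simple} hold, and $J$ is not tame.

Let $J'\to J$ be a cellular cofibrant replacement in the projective model
structure for $\ZZ/2$-actions. Then $J'$ is free, and it is tame by
Lemma~\ref{lem:tame}. The map $J'/\tau\to J/\tau$ pulls back a cover that
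is not tame to one that is. So $D$ and $D^t$ cannot both invert it, and it
does not lie in $\Wmin$. It does lie in $\cW_\infty^A$, since both
categories of elements are classifying spaces for $\ZZ/2$.
\end{example}

\begin{example}
\label{ex:graphs}
Let $A$ be the full subcategory of sets on a set with one element and a set
with two. It has a terminal object, so $NA$ is contractible. A presheaf is
a reflexive graph with a reversal of edges, and $J$ is the graph with two
vertices joined by one edge and its reverse. We claim that
$\Wmin=\cW_0^A$.

Each $J\times a$ is connected. So constant presheaves are rigid, and the
maps in $\Wmin$ are bijective on components. For the converse, note that a
graph with one vertex is injective: a map into it is extended by sending
all new edges to the degenerate loop. A connected graph $Y$ has a spanning
tree $T$, obtained from a vertex by a transfinite composite of pushouts of
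$1\to J$. So $T\to1$ lies in $\Wmin$. Since all objects are cofibrant, the
model structure is left proper, and $Y\to Y/T$ lies in $\Wmin$ too. As
$Y/T$ has one vertex, the same follows for $Y\to1$. Taking coproducts, we
find that $Y\to\pi_0Y$ lies in $\Wmin$ for every graph $Y$. This proves the
claim.

Hence $\cH(\PA)$ is the category of sets, which is Boolean. The hypothesis
on double covers in Theorem~\ref{thm:topos} therefore cannot be weakened to
rigidity of $2$, and Theorem~\ref{thm:finite} fails for $n=0$.
\end{example}

\begin{example}
\label{ex:sets}
If $A$ is the terminal category, then $\PA$ is the category of sets and the
trivial fibrations are the surjections. As is well known, $\Wmin$ then
consists of the maps whose domain and codomain are both empty or both
nonempty. This realizes the second of the three basic localizers in
Theorem~\ref{thm:basic}. The class of all maps is realized by the empty
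category.
\end{example}

\end{document}
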